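\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Fdb}{\mathbb F}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Cdb}{\mathbb C}
\newcommand{\Ndb}{\mathbb N}
\newcommand{\Kdb}{\mathbb K}
\newcommand{\Ldb}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Separably injective operator spaces]{Separably injective real and complex operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zippin's characterization of $c_0$ to the real and complex operator spaces whose matrix norms are determined by maps into the row and column Hilbert spaces $R$ and $C$. If such a space is separable, infinite dimensional, and has the complete separable extension property (CSEP), then it embeds in $c_0(R\oplus C)$ and is one of exactly $28$ spaces. This solves Rosenthal's classification problem for subspaces of $c_0(R\oplus C)$. It also reduces his general embedding problem, which we do not settle, to an inequality for finite matrices. With no assumption on the matrix norms, we show that every separable space with the CSEP has separable dual, and that a completely complemented subspace of a $C^*$-algebra which is an ${\mathcal L}_\infty$-space is completely isomorphic to a minimal operator space. We also determine the real forms and the complex structures of the $28$ spaces.
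\end{abstract}

\maketitle

\section{Introduction}

Extension theorems underlie much of the theory of operator spaces, but injective spaces are rarely separable (see \cite{Rob}). More examples appear if one only asks for extensions to separable superspaces. Sobczyk proved that the Banach space $c_0$ has this `separable extension property' \cite{Sob}. Zippin proved that up to isomorphism no other separable infinite dimensional Banach space has it \cite{Z}.

Rosenthal began the operator space version of this subject in \cite{Ros}. An operator space $Z$ has the {\em complete separable extension property} (CSEP) if, whenever $X\subset Y$ are separable operator spaces, each completely bounded map $X\to Z$ has a completely bounded extension $Y\to Z$. The compact operators fail the CSEP by work of Kirchberg (see \cite{Ki,OR}), and it was recently shown that even bounded extensions need not exist in this case \cite{ZD}. On the other hand Rosenthal proved that $c_0(R\oplus C)$ has the CSEP. He posed two problems in the introduction to \cite{Ros}. The first asks for the analogue of Zippin's theorem: does every separable space with the CSEP embed completely isomorphically in $c_0(R\oplus C)$? The second is to classify the spaces with the CSEP, even among subspaces of $c_0(R\oplus C)$. He listed $21$ infinite dimensional examples, and suggested that there might be no others.

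Real operator spaces were introduced by Ruan \cite{ROnr,RComp} and studied further by Sharma \cite{Sharma}. Blecher \cite{B} carried most of the completely isometric theory over to real scalars, and examined how it is related to the complex theory by complexification. The completely isomorphic theory is only touched on there, and the present paper is a contribution to it. We treat the two fields together, and the main results are new for both.

Say that $Z$ is {\em row-column normed} if there is a constant $\gamma$ with
\begin{equation}\label{rc}
\|x\|\le \gamma\,\sup_u \|u^{(N)}(x)\|,\qquad N\in\Ndb,\ x\in M_N(Z),
\end{equation}
where $u$ runs over the complete contractions from $Z$ into $R$ or $C$. This is a local condition. By the injectivity of $R$ and $C$, and compactness, it says that the finite dimensional subspaces of $Z$ embed in $c_0(R\oplus C)$ with uniformly bounded complete distortion. It holds for every Banach space with its minimal structure. More generally it holds for every subspace of an $\ell^\infty$-sum of copies of $M_{k,\infty}\oplus M_{\infty,k}$, with $k$ fixed.

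Our main result, Theorem \ref{main}, is that a separable row-column normed space with the CSEP embeds in $c_0(R\oplus C)$. If it is infinite dimensional then it is completely isomorphic to exactly one of the following $28$ spaces. Put $\Sigma_R=(\oplus_n R_n)_{c_0}$ and $\Sigma_C=(\oplus_n C_n)_{c_0}$. The list consists of the $24$ nonzero spaces
\begin{equation}\label{list1}
\begin{gathered}
Y_r\oplus Y_c,\qquad Y_r\in\{0,\ R,\ \Sigma_R,\ R\oplus\Sigma_R,\ c_0(R)\},\\
Y_c\in\{0,\ C,\ \Sigma_C,\ C\oplus\Sigma_C,\ c_0(C)\},
\end{gathered}
\end{equation}
together with
\begin{equation}\label{list2}
c_0,\qquad c_0\oplus R,\qquad c_0\oplus C,\qquad c_0\oplus R\oplus C .
\end{equation}
This solves Rosenthal's second problem for subspaces of $c_0(R\oplus C)$, and shows that (\ref{rc}) is the only possible obstruction in the first. We have not been able to decide whether the CSEP forces (\ref{rc}), so the first problem remains open in general. Zippin's theorem is not used in the proof, and is recovered as a special case.

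In Section \ref{smin} we show that a condition on the underlying Banach space alone can force (\ref{rc}), and indeed minimality. For example, up to complete isomorphism $\ell^\infty$ has only one injective operator space structure, and $c_0$ has only one with the CSEP. Section \ref{snorm} contains the main tool. It is a norm on $Z^*$ built from all the extensions of a projection onto $Z$, and it shows that $Z^*$ is separable for every separable $Z$ with the CSEP. In Section \ref{szip} we use this norm to prove the embedding theorem. Section \ref{sclass} classifies the completely complemented subspaces of $c_0(R\oplus C)$. Section \ref{smain} combines these results, and shows that complexification matches the real list bijectively with the complex one. The sources of the ideas that we adapt are given where they are used.

We next fix notation. The scalar field $\Fdb$ is $\Rdb$ or $\Cdb$, and spaces are complete. Background may be found in \cite{BLM} and, for real scalars, in \cite{ROnr,Sharma,B}. In particular $R$ and $C$ are injective, and bounded maps between row (resp.\ column) Hilbert spaces, or into a minimal space $\Min(E)$, are completely bounded with the same norm. Finite direct sums are $\ell^\infty$-sums. We write $Y\cong Z$ for complete isomorphism. We write $Y\prec Z$ if the identity of $Y$ factors through $Z$ by completely bounded maps, that is, if $Z\cong Y\oplus Y'$ for some $Y'$. Spaces of continuous functions are written $\cC(K,E)$ and $\cC_0(L,E)$, and $\Kdb$ denotes the compact operators on $\ell^2$.

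The {\em weak norm} of a finite family $(x_i)$ is $\sup\{\|\sum_i a_ix_i\|:\sum_i|a_i|^2\le 1\}$. The $2$-summing norm $\pi_2(u)$ is the supremum of $(\sum_i\|ux_i\|^2)^{1/2}$ over families of weak norm at most $1$ (see \cite{DJT}). The following standard facts will be used throughout.

\begin{proposition}\label{gt}
Let each of $L$ and $L'$ be a compact metric space or $\Ndb$.
\begin{enumerate}
\item If $u:\cC_0(L,\ell^2)\to\ell^2$ is bounded, then there is a probability measure $\nu$ on $L$ with $\|uF\|\le 2\|u\|(\int\|F(k)\|^2\,d\nu(k))^{1/2}$ for all $F$.
\item Every bounded $u:\cC_0(L,R)\to\cC_0(L',R)$ satisfies $\|u\|_{\cb}\le 2\|u\|$.
\item Every completely bounded $u:\cC_0(L,C)\to R$ satisfies $\pi_2(u)\le\|u\|_{\cb}$. Every $2$-summing $u:\Min(E)\to R$ satisfies $\|u\|_{\cb}\le\pi_2(u)$.
\end{enumerate}
The same holds with $R$ and $C$ interchanged.
\end{proposition}

\begin{proof}
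(1) The little Grothendieck inequality \cite[Appendix]{Ha} says that for a bounded map $u$ from a complex $C^*$-algebra to a Hilbert space there are states $\varphi,\psi$ with $\|ux\|^2\le\|u\|^2(\varphi(x^*x)+\psi(xx^*))$. View $\cC_0(L,\ell^2)$ as the first column of $\cC_0(L,\Kdb)$, which is contractively complemented. Since $F^*F$ and $FF^*$ are dominated by the central multiplier $\|F(\cdot)\|^2$, we get (1) with constant $\sqrt2$. In the real case, the complexification of $u$ has norm at most $\sqrt2\,\|u\|$ on the complex space $\cC_0(L,\ell^2)$.

(2) The natural map from $\cC_0(L,R)$ to the row Hilbert space $L^2(\nu,\ell^2)$ is completely contractive. Now apply (1) at each point of $L'$.

(3) The norm of a row $[F_1\ \cdots\ F_n]$ over $\cC_0(L,C)$ is the weak norm of $(F_i)$, and its image has norm $(\sum_i\|uF_i\|^2)^{1/2}$. The second assertion follows from Pietsch's factorization, since the natural map from $\cC(K)$ to the row space $L^2(\nu)$ is completely contractive.
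\end{proof}

\section{Minimality of complemented subspaces}\label{smin}

Every operator from an ${\mathcal L}_\infty$-space into a Hilbert space is $2$-summing \cite[Chapter 3]{DJT}. Thus the next result applies whenever $Z$ is isomorphic as a Banach space to a complemented subspace of a $\cC(K)$ space.

\begin{theorem}\label{minimal}
Let $A$ be a real or complex $C^*$-algebra, and let $P$ be a projection from $A$ onto a subspace $Z$ with $\|P\|_{\cb}\le\lambda$. Suppose that $\pi_2(u)\le\gamma\|u\|$ for all bounded $u:Z\to\ell^2$. Then the identity map $\Min(Z)\to Z$ has completely bounded norm at most $4\lambda^2\gamma^2$.
\end{theorem}

\begin{proof}
Let $A\subset B(H)$ and fix $N$. For $x\in M_N(A)$ let $\|x\|_{\min}=\sup\|b^*xa\|$, the supremum over unit column vectors $a,b\in\Fdb^N$. This is the norm of $M_N(\Min(A))$. Let $c\le N$ be the least constant with $\|x\|\le c\|x\|_{\min}$ on $M_N(Z)$.

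Let $x\in M_N(Z)$ have norm $1$, and let $a,b\in\Fdb^N$ and $\xi,\eta\in H$ be unit vectors. The entries of the column $xa$ have weak norm at most $\|x\|_{\min}$, and so do the entries of $b^*x$. Apply the hypothesis to $z\mapsto z\xi$, and to $z\mapsto z^*\eta$ viewed as a map into the conjugate Hilbert space. We obtain
\begin{equation}\label{twosides}
\|x(a\otimes\xi)\|\le\gamma\|x\|_{\min},\qquad \|x^*(b\otimes\eta)\|\le\gamma\|x\|_{\min}.
\end{equation}
Put $\eps=1/(2\lambda)$ and $k(t)=\min\{\eps^{-2},t^{-1}\}$. Let $w=k(x^*x)x^*$ and $y=xwx\in M_N(A)$. By the functional calculus $\|w\|\le 1/\eps$ and $\|x-y\|\le\eps$. Since
\[
\langle y(a\otimes\xi),b\otimes\eta\rangle=\langle w\,x(a\otimes\xi),\,x^*(b\otimes\eta)\rangle ,
\]
(\ref{twosides}) gives $\|y\|_{\min}\le 2\lambda\gamma^2\|x\|_{\min}^2$. Also $\|P^{(N)}y-x\|\le\lambda\eps=1/2$. Hence
\[
\tfrac12\le\|P^{(N)}y\|\le c\,\|P^{(N)}y\|_{\min}\le c\lambda\|y\|_{\min}\le 2c\lambda^2\gamma^2\|x\|_{\min}^2 .
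\]
The infimum of $\|x\|_{\min}$ over such $x$ is $1/c$. So $c\le4\lambda^2\gamma^2$.
\end{proof}

{\bf Remark.} A separable space with the CSEP is completely complemented in any separable $C^*$-algebra containing it, so the first hypothesis of the theorem holds for such spaces.

\section{A norm on the dual space}\label{snorm}

Let $Z$ be a space with the CSEP contained in a separable $C^*$-algebra $A\subset B(H)$, and fix a completely bounded projection $P:A\to Z$. Let $\cB$ be the set of separable $C^*$-subalgebras of $B(H)$ containing $A$. Each countable subset of $\cB$ has an upper bound in $\cB$, and $P$ has a bounded extension $B\to Z$ for each $B\in\cB$. It follows that there is a single constant $\lambda\ge1$ such that for each $B\in\cB$ there is an extension $Q:B\to Z$ of $P$ with $\|Q\|\le\lambda$. For $\varphi\in Z^*$ define
\[
h_B(\varphi)=\sup_Q\|\varphi\circ Q\|,\qquad h(\varphi)=\inf_{B\in\cB}h_B(\varphi),
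\]
the supremum being over all such extensions. Restricting extensions shows that $h_B$ decreases as $B$ increases. Hence $h$ is a norm, and for any countable set of functionals the infimum is attained simultaneously by all sufficiently large $B$. Clearly
\[
\|\varphi\|\le h(\varphi)\le\lambda\|\varphi\| .
\]

The next inequality is a relative of the Lipschitz weak* Kadec--Klee property of Godefroy, Kalton and Lancien \cite{GKL}. The idea of splitting a convergent sequence into many parts to force the norm of a projection up goes back to Amir \cite{Am}.

\begin{lemma}\label{key}
Let $\varphi_n\to\varphi$ weak* in $Z^*$. Let $(p_n)$ be mutually orthogonal projections in $B(H)$, and let $x_n\in\Ball(A)$ satisfy $x_n=p_nx_np_n$. Then
\[
h(\varphi)\le\liminf_n\,\bigl(h(\varphi_n)-|\varphi_n(Px_n)|\bigr).
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that the right side is a limit $\ell$. Partition $\Ndb$ into infinite sets $N_1,N_2,\dots$, and put $q_j=\sum_{n\in N_j}p_n$. Choose $B\in\cB$ containing every $q_j$, with $h_B(\varphi_n)=h(\varphi_n)$ for all $n$. Let $Q:B\to Z$ extend $P$ with $\|Q\|\le\lambda$, let $y\in\Ball(B)$, and put $y_j=(1-q_j)y(1-q_j)$. If $n\in N_j$ and $|\theta|=1$ then $\|y_j+\theta x_n\|\le1$. Therefore
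\[
|\varphi_n(Qy_j)|+|\varphi_n(Px_n)|\le h(\varphi_n),\qquad n\in N_j .
\]
Letting $n\to\infty$ in $N_j$ gives $|\varphi(Qy_j)|\le\ell$. Since the $q_j$ are mutually orthogonal, the series $\sum q_jy$, $\sum yq_j$ and $\sum q_jyq_j$ are weakly unconditionally Cauchy. So $y_j\to y$ weakly, and $|\varphi(Qy)|\le\ell$. Thus $h(\varphi)\le h_B(\varphi)\le\ell$.
\end{proof}

\begin{theorem}\label{sepdual}
A separable real or complex operator space with the CSEP has separable dual.
\end{theorem}

\begin{proof}
If a real space $Z$ has the CSEP then so does its complexification $Z_{\Cdb}$. Indeed $Z_{\Cdb}\cong Z\oplus Z$ as real spaces, so a complex linear completely bounded map into $Z_{\Cdb}$ has a real linear extension $T$. Then $y\mapsto\frac12(Ty-iT(iy))$ is a complex linear extension. So we may assume that $\Fdb=\Cdb$.

Choose $A$, $P$ and $h$ as above. Pfitzner's theorem \cite{Pf} says that if a bounded set $S\subset A^*$ is not relatively weakly compact, then there are mutually orthogonal selfadjoint $x_n\in\Ball(A)$ with $\inf_n\sup_{\psi\in S}|\psi(x_n)|>0$.

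The graph of $h$ on $\Ball(Z^*)$ lies in the compact metrizable space $(\Ball(Z^*),w^*)\times[0,\lambda]$. So there is a countable set $D\subset\Ball(Z^*)$ such that each $\varphi\in\Ball(Z^*)$ is the weak* limit of a sequence $(\varphi_n)$ in $D$ with $h(\varphi_n)\to h(\varphi)$. Suppose that $\{\varphi_n\circ P\}$ is not relatively weakly compact. The sequence $(x_n)$ in Pfitzner's theorem is weakly null, so after passing to subsequences we have $\inf_n|\varphi_n(Px_n)|>0$. This contradicts Lemma \ref{key}, with $p_n$ the support projection of $x_n$. Hence $\varphi_n\circ P\to\varphi\circ P$ weakly, and so $\varphi_n\to\varphi$ weakly. Thus the span of $D$ is norm dense in $Z^*$.
\end{proof}

\section{The embedding theorem}\label{szip}

In this section $K$ is the disjoint union of two Cantor sets $K_r$ and $K_c$, and
\[
X=\cC(K_r,R)\oplus\cC(K_c,C).
\]
As a Banach space $X=\cC(K,\ell^2)$. We fix a subspace $Z\subset X$ with the CSEP, and a completely bounded projection $P:X\to Z$. Our aim is to show that $Z\prec c_0(R\oplus C)$.

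The space $X$ is completely contractively complemented in $A=\cC(K,\Kdb)$, which acts on $\oplus_{k\in K}\,\ell^2$. Extend $P$ to $A$, and let $h$ and $\lambda$ be as in Section \ref{snorm}. Lemma \ref{key} then applies to any disjointly supported sequence in $\Ball(X)$. Define an equivalent norm on $Z$ by
\[
|z|=\sup\{|\varphi(z)|:h(\varphi)\le1\},\qquad\text{so that}\quad |z|\le\|z\|\le\lambda|z| .
\]

For $\varphi\in Z^*$ and clopen $U\subset K$, let $m_\varphi(U)$ be the norm of $\varphi\circ P$ on the functions in $X$ supported in $U$. This is additive in $U$, so it defines a Borel measure, and $|\varphi(PF)|\le\int\|F(k)\|\,dm_\varphi(k)$. The map $\varphi\mapsto m_\varphi$ is norm continuous. By Theorem \ref{sepdual} there is therefore a probability measure $\mu$ on $K$ of full support, with $m_\varphi\ll\mu$ for every $\varphi\in Z^*$.

Put $\Ldb=L^\infty(\mu,\ell^2)\supset X$, and write $\|\cdot\|_\mu$ for the norm of $L^2(\mu,\ell^2)$. If $S$ is a bounded operator into $\Ldb$, then $\|S\|_\mu$ denotes its norm as a map into $L^2(\mu,\ell^2)$. We call $S$ {\em $\mu$-compact} if the latter map is compact.

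\begin{lemma}\label{flat}
For each compact set $G\subset Z$ and $\eps>0$ there is $\delta(G,\eps)>0$ such that $|x+z|\le\max\{|x|,1\}+\eps$ whenever $x\in G$, $z\in Z$, $\|z\|\le1$ and $\|z\|_\mu\le\delta(G,\eps)$.
\end{lemma}

\begin{proof}
If not, then by compactness there are $x\in G$, $z_n\in\Ball(Z)$ and $\varphi_n\in Z^*$ with $\|z_n\|_\mu\to0$, $h(\varphi_n)\le1$, and $|\varphi_n(x+z_n)|\ge\max\{|x|,1\}+\eps/2$. We may assume that $\varphi_n\to\varphi$ weak* and that $|\varphi_n(z_n)|\to s$. It suffices to prove that $h(\varphi)+s\le1$, for then
\[
\limsup_n|\varphi_n(x+z_n)|\le h(\varphi)|x|+s\le\max\{|x|,1\}.
\]

Fix $\eta>0$ and put $m_n=m_{\varphi_n}$, so that $m_n(K)\le\|P\|$. By regularity the open set where $\|z_n(k)\|>\eta$ contains a clopen set $U_n$ with
\[
m_n(U_n)\ge|\varphi_n(z_n)|-(\|P\|+1)\eta .
\]
We have $\mu(U_n)\to0$. Since $m_n\ll\mu$, after passing to a subsequence we have $m_n(\bigcup_{l>n}U_l)<\eta$ for all $n$. The sets $D_n=U_n\setminus\bigcup_{l>n}U_l$ are compact and disjoint, and $m_n(D_n)\ge m_n(U_n)-\eta$.

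We thin out the indices further by induction. At step $j$ take more than $2^j\|P\|/\eta$ of the remaining indices (finitely many), and choose disjoint clopen neighbourhoods of the corresponding sets $D_n$. Each measure $m_l$ gives mass less than $2^{-j}\eta$ to one of these neighbourhoods. So one of them, say $O_j\supset D_{n_j}$, satisfies $m_l(O_j)<2^{-j}\eta$ for infinitely many of the remaining $l>n_j$. Retain only these $l$.

The clopen sets $W_j=O_j\setminus\bigcup_{i<j}O_i$ are disjoint, and $m_{n_j}(W_j)\ge m_{n_j}(D_{n_j})-\eta$. Thus there are $x_j\in\Ball(X)$ supported in $W_j$ with
\[
|\varphi_{n_j}(Px_j)|\ge|\varphi_{n_j}(z_{n_j})|-(\|P\|+4)\eta .
\]
Lemma \ref{key} gives $h(\varphi)\le1-s+(\|P\|+4)\eta$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{sum}
Let $S_n:Y_n\to Z$ be finite rank operators of norm at most $b$. There are numbers $\delta_n>0$, with $\delta_n$ determined by $b$ and $S_1,\dots,S_{n-2}$ alone, such that if $\|S_n\|_\mu\le\delta_n$ for all $n\ge3$ then
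\[
\Bigl\|\sum_{n\le N}S_ny_n\Bigr\|\le4\lambda b\,\max_n\|y_n\|,\qquad N\in\Ndb,\ y_n\in Y_n .
\]
\end{lemma}

\begin{proof}
We may assume that $b=1$. Let $G_n$ be the closure of the sum of the sets $S_k(\Ball(Y_k))$, over the $k<n$ with the same parity as $n$. This is compact, and we put $\delta_n=\delta(G_n,2^{-n})$. Let $\|y_n\|\le1$ for all $n$. By Lemma \ref{flat} and induction, the sum of the even terms and the sum of the odd terms each have norm $|\cdot|$ at most $2$.
\end{proof}

\begin{lemma}\label{dom}
For each $k\in K$ there is $g_k\in L^2(\mu)$ of norm at most $2\|P\|$, with $\|(PF)(k)\|\le\|g_kF\|_\mu$ for all $F\in X$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure given by Proposition \ref{gt} (1) for $F\mapsto(PF)(k)$. Write $4\|P\|^2\nu=g_k^2\mu+\nu_s$ with $\nu_s\perp\mu$. Choose clopen sets $U_n$ with $\mu(U_n)\to0$ and $\nu_s(K\setminus U_n)\to0$. Since every $m_\varphi\ll\mu$, the sequence $P(1_{U_n}F)$ is weakly null. Hence
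\[
\|(PF)(k)\|\le\liminf_n\|(P(1_{K\setminus U_n}F))(k)\|\le\|g_kF\|_\mu . \qedhere
\]
\end{proof}

Suppose that $(F_n)$ is bounded in $X$ and $\|F_n\|_\mu\to0$. Then $PF_n\to0$ pointwise by Lemma \ref{dom}, so that $\|PF_n\|_\mu\to0$. Thus $P$ is uniformly continuous for $\|\cdot\|_\mu$ on bounded sets.

Fix a refining sequence of finite clopen partitions of $K$ with mesh tending to $0$. Let $E_m:\Ldb\to X$ be the conditional expectation for the $m$th partition, followed by the projection onto the first $m$ coordinates of $\ell^2$. These finite rank maps are contractive for both norms. We have $E_mF\to F$ uniformly for $F\in X$, and in $\|\cdot\|_\mu$ for $F\in\Ldb$. Put
\[
P_m=PE_m:\Ldb\to Z,\qquad \hat PF=\lim_m P_mF\quad(F\in\Ldb),
\]
the limit being in $\|\cdot\|_\mu$. By the last paragraph this limit exists, uniformly on bounded sets which are precompact for $\|\cdot\|_\mu$. The operator $\hat P:\Ldb\to\Ldb$ extends $P$, and is again uniformly continuous for $\|\cdot\|_\mu$ on bounded sets. In particular $\hat PS$ is $\mu$-compact if $S$ is.

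The range of $\hat P$ need not lie in $Z$. The next lemma repairs this. It is modelled on the Ando--Choi--Effros lifting theorem for $M$-ideals (see \cite[Section II.2]{HWW}).

\begin{lemma}\label{lift}
Let $Y$ be $X$ or $c_0(\ell^2)$, and let $V:Y\to\Ldb$ be bounded. There is $\tilde V:Y\to Z$ with $\|\tilde V\|\le9\lambda\|P\|\|V\|$, such that $\tilde V-\hat PV$ is $\mu$-compact.
\end{lemma}

\begin{proof}
Assume that $\|V\|=1$. There are finite rank contractive projections $\Pi_n$ on $Y$ converging strongly to $I$, with $\Pi_0=0$ and $\Pi_n\Pi_l=\Pi_{\min\{n,l\}}$. We will choose $m_1<m_2<\cdots$, and set
\[
S_n=(P_{m_{n+1}}-P_{m_n})V\Pi_n .
\]
Once $m_1,\dots,m_{n-1}$ are chosen, $S_1,\dots,S_{n-2}$ are known. Hence so is the number $\delta_n$ of Lemma \ref{sum}, for $b=2\|P\|$. Choose $m_n$ so that
\[
\|(P_m-\hat P)V\Pi_n\|_\mu\le\min\{\delta_n/2,\,2^{-n}\},\qquad m\ge m_n .
\]
Then $\|S_n\|_\mu\le\delta_n$. On $\bigcup_N\Pi_NY$ define $\tilde V=\sum_nP_{m_n}V(\Pi_n-\Pi_{n-1})$. For $y\in\Pi_NY$, summation by parts gives
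\[
\tilde Vy=P_{m_N}Vy-\sum_{n<N}S_ny .
\]
So $\|\tilde V\|\le\|P\|+8\lambda\|P\|$ by Lemma \ref{sum}, and $\tilde V$ extends to $Y$. Finally, $\tilde V-\hat PV$ is the sum of the finite rank maps $(P_{m_n}-\hat P)V(\Pi_n-\Pi_{n-1})$, whose norms $\|\cdot\|_\mu$ are at most $2^{1-n}$.
\end{proof}

We also need a factorization on sets of large measure, in the spirit of Lewis and Stegall \cite{LS}.

\begin{lemma}\label{lusin}
There are Borel sets $\Omega_1\subset\Omega_2\subset\cdots$ with $\mu(\Omega_j)\to1$ and with the following property. For each $j$ and $\eps>0$ there are $N\in\Ndb$ and operators
\[
T:Z\to\ell^\infty_N(L^2(\mu,\ell^2)),\qquad S:\ell^\infty_N(L^2(\mu,\ell^2))\to\Ldb ,
\]
with $\|T\|\le2\|P\|$, $\|S\|\le1$, and $\|STz-1_{\Omega_j}z\|\le\eps\|z\|$ for $z\in Z$. Moreover, if $(z_n)$ is bounded in $Z$ and $\|z_n\|_\mu\to0$, then $\|1_{\Omega_j}z_n\|\to0$ for each $j$.
\end{lemma}

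\begin{proof}
Let $\Gamma$ be a countable set of bounded functions which is dense in the ball of radius $2\|P\|$ in $L^2(\mu)$. The contractions $a:L^2(\mu,\ell^2)\to\ell^2$ form a compact metrizable space in the weak operator topology. For $g\in\Gamma$ and $i\in\Ndb$, the set of pairs $(k,a)$ with
\[
\|z(k)-a(gz)\|\le\|z\|/i,\qquad z\in Z,
\]
is closed. Hence its projection $K(g,i)\subset K$ is closed, and on $K(g,i)$ there is a Borel choice $k\mapsto a_k$ of such a contraction (a closed relation between compact metric spaces has a Borel selection, see \cite{Ke}).

By Lemma \ref{dom}, for each $k$ there is a contraction $a$ with $z(k)=a(g_kz)$ for all $z\in Z$. So for fixed $i$ the sets $K(g,i)$, $g\in\Gamma$, cover $K$. Let $K_i$ be a finite union of them with $\mu(K_i)>1-2^{-i}$, and put $\Omega_j=\bigcap_{i\ge j}K_i$.

Given $j$ and $\eps$, take $i\ge\max\{j,1/\eps\}$. Partition $\Omega_j$ into Borel sets $B_l\subset K(f_l,i)$, where $f_1,\dots,f_N\in\Gamma$. Define $Tz=(f_lz)_{l\le N}$. Define $(Sy)(k)=a_k(y_l)$ for $k\in B_l$, using the selection for $K(f_l,i)$, and let $Sy=0$ off $\Omega_j$. These have the stated properties. Since the $f_l$ are bounded, there is a constant $M$ with $\|1_{\Omega_j}z\|\le M\|z\|_\mu+\eps\|z\|$ on $Z$. This gives the last assertion.
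\end{proof}

\begin{lemma}\label{compact}
Every $\mu$-compact operator $U:Z\to Z$ is a norm limit of operators which factor boundedly through $c_0(\ell^2)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. We will choose integers $j_n,m_n$ for $n\ge2$, with $m_n$ increasing, and $l_n$ for $n\ge1$. Put $w_1=P_{m_2}U$ and $\chi_1=1$, and for $n\ge2$ put
\[
w_n=(P_{m_{n+1}}-P_{m_n})U,\qquad \chi_n=1_{K\setminus\Omega_{j_n}} .
\]
Then $\sum_nw_nz=Uz$ for $z\in Z$. Let $Y_n=E_{l_n}X$, which is a finite $\ell^\infty$-sum of finite dimensional Hilbert spaces. Define $T_n=E_{l_n}w_n:Z\to Y_n$, and define $S_n:Y_n\to Z$ by $S_nF=P_{l_n}(\chi_nF)$.

At the start of stage $n\ge2$ the maps $S_1,\dots,S_{n-2}$ are known, and so is the number $\delta_n$ of Lemma \ref{sum} for $b=\|P\|$. First choose $j_n$ so large that $\|P_l(\chi_nF)\|_\mu\le\delta_n$ for all $l$ and all $F\in\Ball(\Ldb)$. Since $U$ is $\mu$-compact we have $\|P_mU-U\|_\mu\to0$. So by the last assertion of Lemma \ref{lusin} we may next choose $m_n$ with
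\[
\|(1-\chi_n)(P_m-P_{m_n})U\|\le2^{-n}\eps,\qquad m\ge m_n .
\]
The finite rank map $w_{n-1}$ is now determined. Choose $l_{n-1}$ with $\|E_{l_{n-1}}w_{n-1}-w_{n-1}\|\le2^{1-n}\eps$. This determines $S_{n-1}$ and completes the stage.

Writing $E=E_{l_n}$ we have
\[
S_nT_n-w_n=P\bigl[E\chi_n(Ew_n-w_n)-E(1-\chi_n)w_n+(Ew_n-w_n)\bigr],
\]
which has norm at most $3\cdot2^{-n}\eps\|P\|$. Since $w_nz\to0$, the map $T=(T_n)$ takes $Z$ boundedly into $Y=(\oplus_nY_n)_{c_0}$. The map $S=\sum_nS_n$ is bounded on $Y$ by Lemma \ref{sum}, and $\|ST-U\|\le3\eps\|P\|$. Finally, $Y$ is complemented in $c_0(\ell^2)$.
\end{proof}

\begin{theorem}\label{zip}
If $Z\subset\cC(K_r,R)\oplus\cC(K_c,C)$ has the CSEP, then $Z\prec c_0(R\oplus C)$.
\end{theorem}

\begin{proof}
We first show that $I_Z$ factors boundedly through $c_0(\ell^2)$. Fix $\eps>0$, and let $T_j,S_j,N_j$ be given by Lemma \ref{lusin} for $j$ and $\eps$. Put $\Delta_j=\Omega_j\setminus\Omega_{j-1}$, where $\Omega_0=\emptyset$. The space $Y=(\oplus_j\,\ell^\infty_{N_j}(L^2(\mu,\ell^2)))_{c_0}$ is isometric to $c_0(\ell^2)$. Define $T:Z\to Y$, $S:Y\to\Ldb$ and $G:Z\to\Ldb$ by
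\[
Tz=\bigl(T_j(z-P_jz)\bigr)_j,\qquad Sy=\sum_j1_{\Delta_j}S_jy_j,\qquad Gz=\sum_j1_{\Delta_j}P_jz .
\]
Here $Tz\in Y$ because $P_jz\to z$. The operator $G$ is $\mu$-compact, since each $P_j$ has finite rank and $\mu(\Omega_j)\to1$. Checking on each $\Delta_j$, we see that $D=I_Z-ST-G$ has norm at most $\eps(1+\|P\|)$. Applying $\hat P$ gives
\[
I_Z=\hat PST+\hat PG+\hat PD .
\]
Apply Lemma \ref{lift} to $S$ and to $DP$, obtaining $\tilde S:Y\to Z$ and $\tilde D:X\to Z$. Then $U=I_Z-\tilde ST-\tilde D|_Z$ maps $Z$ into $Z$, and it is $\mu$-compact by the last display. If $\eps$ is small enough then $\|\tilde D\|<1$. By Lemma \ref{compact}, some operator which factors through $c_0(\ell^2)$ is then at distance less than $1$ from $I_Z$, and hence is invertible. So $I_Z=\beta\alpha$ for bounded maps $\alpha:Z\to c_0(\ell^2)$ and $\beta:c_0(\ell^2)\to Z$.

Let $\pi_r$ and $\pi_c$ be the projections of $X$ onto its two summands. By Proposition \ref{gt} (2), the maps
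\[
\alpha_r=\alpha P\pi_r:X\to c_0(R),\qquad \alpha_c=\alpha P\pi_c:X\to c_0(C)
\]
are completely bounded, and so are $\pi_r\beta:c_0(R)\to X$ and $\pi_c\beta:c_0(C)\to X$. By Proposition \ref{gt} (3), applied at each point of $K$, the map $\Theta=\pi_rP\pi_c+\pi_cP\pi_r$ is completely bounded from $\Min(X)$ to $X$. Hence
\[
\Phi(y,y')=\pi_r\beta y+\pi_c\beta y'+\Theta\beta(y+y')
\]
is completely bounded from $c_0(R)\oplus c_0(C)$ to $X$. For $z\in Z$ we have $\beta\alpha_rz=P\pi_rz$ and $\beta\alpha_cz=P\pi_cz$, so that
\[
\Phi(\alpha_rz,\alpha_cz)=\pi_rP\pi_rz+\pi_cP\pi_cz+\Theta z=Pz=z .
\]
Thus $P\Phi$ is a completely bounded left inverse of $(\alpha_r,\alpha_c)|_Z$.
\end{proof}

\section{Complemented subspaces of $c_0(R\oplus C)$}\label{sclass}

In this section $X=c_0(R)\oplus c_0(C)$. On $c_0(\ell^2)$ let $Q_m$ be the projection onto the first $m$ copies of $\ell^2$. Let $\Pi_m$ be the projection onto the first $m$ coordinates in each of these copies, with $\Pi_0=0$. By Proposition \ref{gt} (1),
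\begin{equation}\label{tail}
\|u(I-Q_m)\|\to0\quad\text{for every bounded } u:c_0(\ell^2)\to\ell^2 .
\end{equation}
Call a map {\em approximable} if it is a limit in $\|\cdot\|_{\cb}$ of finite rank maps. Say that it {\em almost factors through} $Y$ if it is such a limit of maps with completely bounded factorizations through $Y$. If a projection onto $Z$ almost factors through $Y$, then $Z\prec Y$ by the Neumann lemma.

\begin{lemma}\label{mixed}
\begin{enumerate}
\item Every completely bounded map from $c_0$, $\Sigma_R$ or $c_0(C)$ into $R$ is approximable.
\item Every completely bounded map $b:c_0(C)\to c_0(R)$ almost factors through $c_0$.
\end{enumerate}
The same holds with $R$ and $C$ interchanged.
\end{lemma}

\begin{proof}
(1) For $c_0$ and $\Sigma_R$ use (\ref{tail}) and Proposition \ref{gt} (2). For $u:c_0(C)\to R$, by Proposition \ref{gt} (3) it is enough to show that the decreasing sequence $\pi_2(u(I-\Pi_m))$ tends to $0$. Suppose that its limit exceeds $\eps>0$. Then there are $m_1<m_2<\cdots$, and for each $s$ a finite family $(F_{s,i})_i$ in the range of $\Pi_{m_{s+1}}-\Pi_{m_s}$, of weak norm at most $1$, with $\sum_i\|uF_{s,i}\|^2>\eps^2$. Members of different families are orthogonal in each copy of $\ell^2$. So the union of $r$ of the families still has weak norm at most $1$. This gives $r\eps^2\le\pi_2(u)^2$ for all $r$, a contradiction.

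(2) The coordinates $b_n:c_0(C)\to R$ of $b$ tend to $0$ pointwise, so $\|b_n\Pi_k\|_{\cb}\to0$ for each $k$. Given $\eps>0$, by this and the proof of (1) there are $0\le k_n<m_n$ with $k_n\to\infty$, such that $H_n=\Pi_{m_n}-\Pi_{k_n}$ satisfies $\|b_n-b_nH_n\|_{\cb}\le\eps$ for all $n$. Choose a contraction $j_n$ from the range of $H_n$ into some $\ell^\infty_{N_n}$, with $\|j_n^{-1}\|\le2$. By Proposition \ref{gt} (3) and the injectivity of $R$, the map $b_nj_n^{-1}$ extends to $\beta_n:\ell^\infty_{N_n}\to R$ with $\|\beta_n\|_{\cb}\le2\|b\|_{\cb}$. Since $H_n\to0$ strongly, $(b_nH_n)_n=(\oplus_n\beta_n)\circ(j_nH_n)_n$ is a factorization through $c_0$.
\end{proof}

Write $Y\sim Z$ if $Y$ and $Z$ have completely isomorphic closed subspaces of finite codimension. The next lemma is a form of the Edelstein--Wojtaszczyk theorem \cite{EW}, whose complex operator space version is due to Oikhberg \cite{O}. We give the usual spectral argument, which covers both fields.

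\begin{lemma}\label{split}
Suppose that every completely bounded map $W_1\to W_2$ is approximable. If $Z\prec W_1\oplus W_2$, then $Z\sim Z_1\oplus Z_2$ for some $Z_1\prec W_1$ and $Z_2\prec W_2$.
\end{lemma}

\begin{proof}
Let $Z$ be the range of a completely bounded projection $P=[P_{ij}]$ on $W=W_1\oplus W_2$. As $P_{21}$ is approximable, so is each $P_{ii}^2-P_{ii}$. An approximable map is a finite rank map plus one of small completely bounded norm. So its nonzero spectrum in (the complexification of) $CB(W_i)$ equals its nonzero spectrum as a compact operator. Thus $P_{ii}$ has countable spectrum in this algebra. Let $e_i\in CB(W_i)$ be its Riesz idempotent for a circle with centre $1$ and radius less than $1$ which misses the spectrum. (In the real case $e_i$ is real, by the symmetry of the circle.) Since $P_{ii}$ is idempotent modulo the approximable maps, $P_{ii}-e_i$ is approximable.

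Let $e=e_1\oplus e_2$ and $u=I+(2e-I)(P-e)$, so that $uP=eP=eu$. Modulo approximable maps $u$ is triangular with identities on the diagonal. Hence there is $v\in CB(W)$ with $uv-I$ and $vu-I$ of finite rank. The maps $u:Z\to eW$ and $Pv:eW\to Z$ are then mutually inverse modulo finite rank maps. So $Z\sim eW=e_1W_1\oplus e_2W_2$.
\end{proof}

Let $a$ be a bounded operator on $c_0(R)$, with coordinates $a_n:c_0(R)\to R$. Let $d\in\Ndb\cup\{\infty\}$. An {\em $\eps$-system of length $d$ beyond $m$} consists of integers $n,m'>m$ and $d$ vectors $F^1,F^2,\dots$ in the unit ball of the range of $Q_{m'}-Q_m$. We require that these vectors be mutually orthogonal in each copy of $\ell^2$, and that the $a_nF^s$ be mutually orthogonal with norms greater than $\eps$. This is adapted from the index used by Laustsen, Loy and Read \cite{LLR} for operators on $(\oplus_n\ell^2_n)_{c_0}$.

Put $Y(a)=c_0(R)$ if for some $\eps>0$ there are infinite $\eps$-systems beyond every $m$. Failing this, put $Y(a)=\Sigma_R$ if for some $\eps>0$ there are $\eps$-systems of every finite length beyond every $m$. In the remaining case put $Y(a)=c_0$. We make the same definitions for operators on $c_0(C)$, with $C$ in place of $R$.

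\begin{lemma}\label{upper}
A bounded operator $a$ on $c_0(R)$ almost factors through $R\oplus Y(a)$. Similarly for columns.
\end{lemma}

\begin{proof}
By Proposition \ref{gt} (2) we need only estimate ordinary norms. We may assume that $Y(a)\ne c_0(R)$. Fix $\eps>0$. There are $m$ and $d$ with no $\eps$-system of length $d$ beyond $m$, where $d=\infty$ if $Y(a)=\Sigma_R$ and $d<\infty$ if $Y(a)=c_0$. The operator $a-(I-Q_m)a(I-Q_m)$ factors through a finite sum of copies of $R$, and so through $R$.

For $n>m$ use (\ref{tail}) to choose $m_n>m$ with $\|a_n(I-Q_{m_n})\|\le\eps$. Put $u_n=a_n(Q_{m_n}-Q_m)$, and let $u_{n,i}$ be its restriction to the $i$th copy of $\ell^2$. There is a finite, possibly empty, $\eps$-system $F^1,\dots,F^s$ for this $n$ and $m'=m_n$ which cannot be lengthened, and $s<d$. Define $G_n$ on $c_0(\ell^2)$ as follows. In the $i$th copy of $\ell^2$, for $m<i\le m_n$, it is the orthogonal projection onto
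\[
\operatorname{span}\{F^t_i,\ u_{n,i}^*u_nF^t:\ t\le s\},
\]
and in the other copies it is zero. If $\|F\|\le1$ then $F'=(Q_{m_n}-Q_m-G_n)F$ satisfies all the orthogonality conditions needed to lengthen the system. So $\|u_nF'\|\le\eps$, that is, $\|u_n-u_nG_n\|\le\eps$.

Since $a_n\to0$ pointwise there are $k_n\ge 0$ with $k_n\to\infty$ and $\|a_n\Pi_{k_n}\|\le\eps$. Then
\[
\|a_n(I-Q_m)-u_nG_n(I-\Pi_{k_n})\|\le3\eps,\qquad n>m .
\]
As $G_n(I-\Pi_{k_n})\to0$ strongly, the operator with coordinates $u_nG_n(I-\Pi_{k_n})$ factors through the $c_0$-sum $Y$ of the ranges of the $G_n$. This is a $c_0$-sum of finite dimensional row spaces, so $Y\prec\Sigma_R$. If $d<\infty$ then their dimensions are at most $2d$, so $Y\prec c_0$.
\end{proof}

\begin{lemma}\label{lower}
Let $P$ be a completely bounded projection of $X$ onto $Z$, with diagonal corners $a$ on $c_0(R)$ and $a'$ on $c_0(C)$. Let $W$ be the direct sum of those of $Y(a)$ and $Y(a')$ which are not $c_0$. Then $W\prec Z$.
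\end{lemma}

\begin{proof}
The space $W$ is a $c_0$-sum of row and column Hilbert spaces, which we call blocks. Let $(e_\alpha)$ be its canonical basis. Fix $\eps>0$ small enough for the definitions of $Y(a)$ and $Y(a')$. To the basis of each row (resp.\ column) block we will assign the vectors $F_\alpha$ of an $\eps$-system for $a$ (resp.\ $a'$). Different blocks of the same kind will use different indices $n$ and disjoint intervals $(m,m']$. For a row block with index $n$ define $f_\alpha\in X^*$ by
\[
f_\alpha(F)=\langle F_n,a_nF_\alpha\rangle/\|a_nF_\alpha\|^2,
\]
where $F_n$ is the $n$th coordinate of the row part of $F$. Do likewise for column blocks. Then $f_\alpha(PF_\beta)=\delta_{\alpha\beta}$ within each block.

We claim that the choices can be made so that $\sum|f_\alpha(PF_\beta)|<1$, the sum being over pairs from different blocks. For the infinite dimensional blocks, first fix infinite systems with different indices and disjoint intervals. Along each of these the vectors are weakly null and the functionals are weak* null, by orthogonality. The same is true of systems of a fixed finite length beyond $m$, as $m\to\infty$. Now proceed in a sequence of steps. Each step selects either one further vector from one of the fixed infinite systems, or the whole system for one finite dimensional block. Going far enough out at step $p$ makes the finitely many new terms of the sum add up to less than $2^{-p-1}$. This proves the claim.

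By orthogonality, $e_\alpha\mapsto F_\alpha$ defines a contraction $J:W\to X$, and $F\mapsto\sum_\alpha f_\alpha(F)e_\alpha$ defines a map $V:X\to W$ of norm at most $1/\eps$. Both take row parts to row parts and column parts to column parts, so they are completely bounded by Proposition \ref{gt} (2). The matrix units of the basis $(e_\alpha)$ are complete contractions. So the claim gives $\|VPJ-I_W\|_{\cb}<1$, and $W\prec Z$.
\end{proof}

\begin{theorem}\label{class}
If $Z\prec c_0(R\oplus C)$ is infinite dimensional, then $Z$ is completely isomorphic to exactly one of the $28$ spaces in {\rm(\ref{list1})} and {\rm(\ref{list2})}.
\end{theorem}

\begin{proof}
We use Pe\l czy\'nski's decomposition method \cite{Pe}: if $Y\cong c_0(Y)$ and $Y'\prec Y$ then $Y\oplus Y'\cong Y$, and if also $Y\prec Y'$ then $Y'\cong Y$. Since $c_0(\Sigma_R)\prec\Sigma_R\prec c_0(\Sigma_R)$, this gives $\Sigma_R\cong c_0(\Sigma_R)$. Similarly for $\Sigma_C$.

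Let $P,a,a',W$ be as in Lemma \ref{lower}. Put $W_1=W$ if $W\ne0$, and $W_1=c_0$ otherwise. Then $W_1\cong c_0(W_1)$ and $c_0\prec W_1$. Let $W_2$ be obtained from $R\oplus C$ by deleting $R$ if $Y(a)=c_0(R)$, and deleting $C$ if $Y(a')=c_0(C)$. Apply Lemma \ref{upper} to the diagonal corners of $P$, and Lemma \ref{mixed} (2) to the other two. We see that $P$ almost factors through $W_1\oplus W_2$, so that $Z\prec W_1\oplus W_2$.

By Lemma \ref{lower} we have $Z\cong W\oplus Z'$, and $Z'\prec W_1\oplus W_2$. Lemma \ref{mixed} (1) allows us to apply Lemma \ref{split}, first to $W_1\oplus W_2$ and then, if necessary, to $R\oplus C$. Hence $Z'\sim Z_1\oplus Z_2$, where $Z_1\prec W_1$ and $Z_2$ is the sum of some of the summands $R,C$ of $W_2$. If $W\ne0$ then $W\oplus Z_1\cong W$. If $W=0$ then $Z_1$ is finite dimensional or isomorphic to $c_0$ by \cite{Pe}, and such an isomorphism is complete because subspaces of $c_0$ are minimal. In all cases $Z\sim L$ for a space $L$ in the list. Now $L\cong L\oplus\Fdb$, and closed subspaces of the same finite codimension in an operator space are completely isomorphic. So $Z\cong L$.

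For uniqueness, we check that each of the following is false:
\[
\text{(a) } R\prec\Sigma_R\oplus c_0(C),\qquad
\text{(b) } \Sigma_R\prec R\oplus c_0(C),\qquad
\text{(c) } c_0(R)\prec R\oplus\Sigma_R\oplus c_0(C).
\]
Item (a) contradicts Lemma \ref{mixed} (1). In (b) or (c), let $Y$ be the space on the left, and write $I_Y$ as a sum of maps factoring through the summands on the right. The map through $c_0(C)$ almost factors through $c_0$, by Lemma \ref{mixed} (2). The map through $R$ has small completely bounded norm on $(I-Q_m)Y$ for large $m$, by (\ref{tail}). So (b) would give $(I-Q_m)\Sigma_R\prec c_0$. This is impossible, since the identity $\Min(\ell^2_n)\to R_n$ has completely bounded norm $\sqrt n$. Likewise (c) would give $c_0(R)\prec\Sigma_R\oplus c_0$, which implies (a).

It follows that the row part $Y_r$ of a space $L$ in the list is determined by which of $R$, $\Sigma_R$ and $c_0(R)$ are $\prec L$. The column part is determined in the same way. Finally, reflexivity distinguishes $R$, $C$ and $R\oplus C$ from the spaces in (\ref{list2}).
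\end{proof}

{\bf Remark.} Every bounded projection on $c_0(R)$ is completely bounded. So the theorem also shows that an infinite dimensional complemented subspace of the Banach space $c_0(\ell^2)$ is isomorphic to one of $c_0$, $\ell^2$, $c_0\oplus\ell^2$, $E$, $E\oplus\ell^2$ and $c_0(\ell^2)$, where $E=(\oplus_n\ell^2_n)_{c_0}$. See \cite{BCLT} for complemented subspaces of $E$ and for complemented subspaces with an unconditional basis. The completely complemented subspaces of the complex space $R\oplus C$ are covered by \cite{O}.

\section{Classification and the complexification}\label{smain}

\begin{theorem}\label{main}
Let $Z$ be a separable infinite dimensional real or complex operator space. The following are equivalent:
\begin{enumerate}
\item $Z$ has the CSEP and is row-column normed.
\item $Z$ is completely isomorphic to a completely complemented subspace of $c_0(R\oplus C)$.
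\item $Z$ is completely isomorphic to one of the $28$ spaces in {\rm(\ref{list1})} and {\rm(\ref{list2})}.
\end{enumerate}
No two of these $28$ spaces are completely isomorphic.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) By separability, countably many maps suffice in (\ref{rc}). Let $u_n:Z\to R$ be the row valued ones, and let $(z_i)$ be dense in $Z$. By the Gram--Schmidt process we may compose each $u_n$ with an isometry on its range so that $u_nz_i\in\operatorname{span}\{e_1,\dots,e_i\}$ for all $i$. The closure of $\{u_n\}$ in the point-norm topology is then compact and metrizable. It is therefore a continuous image of a Cantor set $K_r$, and evaluation gives a complete contraction $Z\to\cC(K_r,R)$. Do the same for the column valued maps. By (\ref{rc}) we obtain a completely isomorphic embedding of $Z$ in $\cC(K_r,R)\oplus\cC(K_c,C)$. Now apply Theorem \ref{zip} to the image.

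(2) $\Rightarrow$ (1) Both properties in (1) pass to completely complemented subspaces, and $c_0(R\oplus C)$ is clearly row-column normed. In the complex case it has the CSEP by \cite{Ros}. In the real case, complexify the given map, extend it, and take the real part.

The implication (3) $\Rightarrow$ (2) is clear, and the rest is Theorem \ref{class}.
\end{proof}

\begin{corollary}\label{c0}
Let $Z$ be a separable infinite dimensional operator space with the CSEP. The following are equivalent: $Z\cong c_0$; $Z$ is an ${\mathcal L}_\infty$-space; every bounded map $Z\to\ell^2$ is $2$-summing.
\end{corollary}

\begin{proof}
Each condition implies the next. If the last one holds, then $Z\cong\Min(Z)$ by the closed graph theorem and Theorem \ref{minimal}. So $Z$ is row-column normed, and Theorem \ref{main} applies. Every space in the list other than $c_0$ contains all the $R_n$ or all the $C_n$, and so is not completely isomorphic to a minimal space.
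\end{proof}

If a Banach space $E$ has the separable extension property then $\Min(E)$ has the CSEP. So the last three sentences of this proof give Zippin's theorem.

In the completely isometric theory a complex space need not determine its real form, even in finite dimensions \cite[Section 1]{B}. For the present spaces there is no such ambiguity up to complete isomorphism. Write $L_{\Cdb}$ for the operator space complexification of a real space $L$.

\begin{corollary}\label{forms}
Let $L$ be one of the $28$ real spaces, so that $L_{\Cdb}$ is the complex space with the same name.
\begin{enumerate}
\item If $X$ is a real operator space with $X_{\Cdb}\cong L_{\Cdb}$, then $X\cong L$.
\item If $Y$ is a complex operator space which is real linearly completely isomorphic to $L$, then $Y\cong L_{\Cdb}$ complex linearly. Conversely, $L_{\Cdb}$ is real linearly completely isomorphic to $L$.
\end{enumerate}
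\end{corollary}

\begin{proof}
As real spaces $L_{\Cdb}\cong L\oplus L\cong L$. So in (1) we have $X\prec X_{\Cdb}\cong L$ over $\Rdb$, and $X$ is in the real list by Theorem \ref{class}. Since the complex spaces in the list are distinct, $X\cong L$.

In (2), the complexification of the real space $Y$ is $Y\oplus\bar Y$ by \cite[Lemma 5.1]{B}. So $Y\prec L_{\Cdb}$ over $\Cdb$, and $Y\cong M_{\Cdb}$ for some $M$ in the real list. Then $M\cong L$ over $\Rdb$, and hence $M=L$.
\end{proof}

{\bf Remark.} By Theorem \ref{main}, Rosenthal's embedding problem is equivalent to the question of whether the CSEP implies (\ref{rc}) for separable spaces. A positive answer would make the $28$ spaces the complete list. We do not know the answer even when $Z$ is isomorphic to $\ell^2$ as a Banach space.

\end{document}
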